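\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.54cm,outer=2.54cm,top=3.17cm,bottom=3.17cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Hypothesis}{Hypothesis H}
\numberwithin{equation}{section}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\meas}{\mathrm{Meas}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

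\title[Reducibility by comparison of Floquet eigenfunctions]
{Reducibility of the 1-D Quantum Harmonic Oscillator by Comparison of
Approximate Floquet Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Liang and Wang on the reducibility of the 1-D quantum harmonic oscillator with a time quasi-periodic potential $V(x,\omega t)$ such that $V$ and $x\partial_xV$ are bounded. The KAM iteration runs at a fixed frequency, in the operator norm of $L^2$. It carries no decay of matrix elements, no difference matrix and no regularity in $\omega$. The two properties of the eigenvalues needed for the measure estimate are read off from the original equation, by pairing two approximate Floquet eigenfunctions. The excluded frequencies have measure $O(\epsilon^{1/4})$. The argument also covers the later theorem of Haus and Wang, as well as bounded H\"older potentials.
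\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Statement of Main Result}
Our subject is the forced harmonic oscillator
\begin{equation}\label{Schrodinger}
\mi\partial_t\psi=H\psi+\epsilon V(x,\omega t)\psi,\qquad H=-\partial_x^2+x^2,\quad x\in\R,
\end{equation}
with $\epsilon\ge0$ small and $\omega\in\cD_0:=[0,2\pi)^n$. The potential is a real $\mathcal C^1$ function on $\R\times\T^n$, where $\T^n=\R^n/2\pi\Z^n$. We suppose that it has a holomorphic extension in $\theta$ to a strip $\T^n_\sigma=\{|\Im\theta|<\sigma\}$, and that
\begin{equation}\label{Assumption}
|V(x,\theta)|\le C,\qquad |x\partial_xV(x,\theta)|\le C\qquad\text{on }\R\times\T^n_\sigma.
\end{equation}
Here $|\cdot|$ is the Euclidean norm. (For a strip defined by another norm, use the dual norm of $k\in\Z^n$ in the exponential weights below. Only constants change.)

Let $(h_j)_{j\ge1}$ be the Hermite basis of $L^2=L^2(\R)$, so that $Hh_j=\nu_jh_j$ with $\nu_j=2j-1$. For $p\in\R$, the space $\cH^p$ has the norm $\|f\|_p=\|H^{p/2}f\|_{L^2}$, and $\cB(\cH^p)$ is its algebra of bounded operators. A solution in $\cH^p$, $p\ge0$, is a function in $\mathcal C^0(\R,\cH^p)\cap\mathcal C^1(\R,\cH^{-2})$ that satisfies the equation in $\cH^{-2}$. Every distributional solution in $\mathcal C^0(\R,\cH^p)$ is of this kind.

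The following is \cite[Theorem 1.1]{LW}, with the exponent $1/51$ of the measure estimate raised to $1/4$.

\begin{Theorem}\label{MainTheorem}
Let $V$ be as above. There is $\epsilon_*>0$ with the following property. For $0\le\epsilon<\epsilon_*$ there is a Borel set $\cD_\epsilon\subset\cD_0$, and for each $\omega\in\cD_\epsilon$ there are real numbers $\lambda_j^\infty$ and operators $\Psi(\theta)=\Psi_{\omega,\epsilon}(\theta)$, unitary on $L^2$ for real $\theta$, such that for every $p\in[0,3)$:
\begin{itemize}
\item[(i)] $\Psi$ and $\Psi^{-1}$ are analytic maps from $\T^n_{\sigma/2}$ to $\cB(\cH^p)$;
\item[(ii)] $\psi$ solves \eqref{Schrodinger} in $\cH^p$ if and only if $\zeta(t)=\Psi^{-1}(\omega t)\psi(t)$ solves $\mi\partial_t\zeta=H^\infty\zeta$ in $\cH^p$, where $H^\infty=\diag(\lambda_j^\infty)_{j\ge1}$;
\item[(iii)] with a constant $C$ that depends only on $V$, $n$, $\sigma$ and $p$,
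\begin{gather*}
\meas(\cD_0\setminus\cD_\epsilon)\le C\epsilon^{1/4},\qquad
\sup_{j\ge1}|\lambda_j^\infty-\nu_j|\le C\epsilon,\\
\sup_{\theta\in\T^n_{\sigma/2}}\|\Psi^{\pm1}(\theta)-\id\|_{\cB(\cH^p)}\le C\epsilon^{2/3}.
\end{gather*}
\end{itemize}
\end{Theorem}

\begin{Remark}\label{Extensions}
Keep $V$ real on $\R\times\T^n$, and bounded and holomorphic in $\theta$ on $\R\times\T^n_\sigma$. The same proof works in two more cases (Subsection \ref{Other}).
\begin{itemize}
\item[(a)] If $V$ is $\mathcal C^1$ in $x$ and $|\partial_xV|\le C(1+|x|)^\delta$ on $\R\times\T^n_\sigma$ for some $\delta\in[0,1)$, the conclusions hold for $p\in[0,3]$. For $p\in[0,2]$, and with a weaker measure estimate, this is the theorem of Haus and Wang \cite{HW}.
\item[(b)] If $V$ is only assumed to satisfy $|V(x,\theta)-V(y,\theta)|\le C|x-y|^a$ for real $\theta$ and some $a\in(0,1]$, the conclusions hold for $p\in[0,2]$.
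\end{itemize}
\end{Remark}

Theorem \ref{MainTheorem} has the usual consequences for the solutions and for the Floquet operator $K_\omega=-\mi\omega\cdot\partial_\theta+H+\epsilon V$ on $L^2(\T^n\times\R)$.

\begin{Corollary}\label{Solutions}
Let $\omega\in\cD_\epsilon$ and $p\in[0,3)$. Each $\psi(0)\in\cH^p$ is the initial value of exactly one solution of \eqref{Schrodinger} in $\cH^p$. This solution is almost periodic, and
\[
(1-C\epsilon^{2/3})\|\psi(0)\|_p\le\|\psi(t)\|_p\le(1+C\epsilon^{2/3})\|\psi(0)\|_p,\qquad t\in\R.
\]
\end{Corollary}

\begin{Corollary}\label{PurePoint}
For $\omega\in\cD_\epsilon$, the operator $K_\omega$ has an orthonormal basis of eigenfunctions.
\end{Corollary}

\subsection{Discussions}
KAM methods were applied to the periodically forced oscillator by Combescure \cite{Com87}; see also \cite{DLSV}. Quasi-periodic potentials that decay in $x$ were treated in \cite{Wang08,GT11,WL17}, and perturbations in pseudo-differential classes in \cite{Bam17,Bam18}. Eliasson asked whether boundedness of a smooth $V$ is enough (see \cite{LW,HW}). We do not settle that question.

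The difficulty lies in the small divisors $k\cdot\omega+\lambda_i-\lambda_j$. The unperturbed gaps are constant, so infinitely many pairs $(i,j)$ can resonate with a single $k$. To exclude few frequencies one uses two facts about the corrections $\mu_j=\lambda_j-\nu_j$: they vary slowly with $\omega$, and $\mu_{j+1}-\mu_j$ is small for large $j$.

Liang and Wang \cite{LW} obtain both facts by building them into the norms of the iteration. They propagate the off-diagonal decay of the perturbation matrix $P$, the decay of the difference matrix $P_{i+1}^{j+1}-P_i^j$ (cf.\ \cite{Chodosh}), and the $\omega$-derivatives of both. Haus and Wang \cite{HW} replace the off-diagonal decay by the operator norm, and they get bounds on $\cH^p$, $|p|\le2$, from the commutator with $H$. We use both of these ideas. Their scheme still propagates the difference matrix and the Whitney derivatives in $\omega$, and it starts from $L^p$ estimates for Hermite functions.

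Our observation is that neither fact has to be propagated. Suppose for a moment that we had exact eigenfunctions, $K_\omega\phi_j=\lambda_j\phi_j$, with $\phi_j$ close to $h_j$. The creation operator $T^\dagger=x-\partial_x$ satisfies $[K_\omega,T^\dagger]=2T^\dagger+\epsilon\partial_xV$, and so
\[
(\lambda_{j+1}-\lambda_j-2)\,(T^\dagger\phi_j,\phi_{j+1})=\epsilon\,(\partial_xV\,\phi_j,\phi_{j+1}).
\]
The scalar product on the left has size $\sqrt j$, whence $\mu_{j+1}-\mu_j=O(\epsilon/\sqrt j)$. In the same way, pairing the $j$-th eigenfunctions at two frequencies shows that $\mu_j$ is Lipschitz in $\omega$. After finitely many KAM steps the eigenfunctions are only approximate. This adds an error of the size of the current remainder, which is far below the threshold imposed on the divisors. The precise statement is Lemma \ref{Comparison}. Thanks to it the iteration needs just one family of Banach algebras, and we estimate no individual Hermite matrix element of $V$. The bounds in $\cH^p$ are deduced at the end from the conjugacy equation.

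The other ingredients are not new. The iteration is the standard one, as in \cite{BG01,LW}. Lemma \ref{Algebra}(iii) is a variant of a lemma in the appendix of P\"oschel \cite{Poschel}. Pairing the eigenfunctions of two operators is the integral Hellmann--Feynman formula \cite{KP}. The operator $T^\dagger$ is used in \cite{LW,HW} to estimate the initial difference matrix. The separate treatment of large and small $j$ in the measure estimate follows \cite{LW}; see also \cite{BBP}.

Two comments concern the relation to \cite{LW}, of which we use the arXiv version. First, the range $p<3$ is derived there from the bound $(1+|i-j|)|P_i^j|\le C$. The proof of that bound treats $(1+x^2)^{-1/2}\partial_x$ as a bounded operator on $L^2$, which it is not (apply it to $\me^{\mi Nx}h_1$). We reach the full range without that bound. Second, we do not reprove the abstract matrix theorem of \cite{LW}, with its smoothness in $\omega$, and we state Corollary \ref{Solutions} with the power $\epsilon^{2/3}$ that the main theorem yields, where \cite{LW} has $\epsilon$.

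Section 2 states a reducibility theorem in $L^2$. Section 3 deduces Theorem \ref{MainTheorem} from it, and Section 4 proves it. The appendix verifies four elementary facts about operators.

\section{Reducibility theorem}
\subsection{Setting}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, and $\|\cdot\|$ for the norms of $L^2$ and $\cB(L^2)$. An operator $A$ has the matrix $A_i^j=\langle Ah_j,h_i\rangle$. The constants $C$ never depend on $\epsilon$, on $\omega$, on indices or on the step of the iteration.

\smallskip\noindent\textbf{The algebra.}
For $s>0$ let $\cA_s$ be the Banach algebra of the series
\[
A(\theta)=\sum_{k\in\Z^n}\widehat A(k)\me^{\mi k\cdot\theta},\qquad \widehat A(k)\in\cB(L^2),\qquad
|A|_s:=\sum_k\me^{s|k|}\|\widehat A(k)\|<\infty .
\]
It has the isometric involution $A^*(\theta)=A(\bar\theta)^*$, to which the words self-adjoint and unitary refer. For $|\Im\theta|<s$ and $v\in\R^n$ we have
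\begin{equation}\label{Cauchy}
\|A(\theta)\|\le|A|_s,\qquad \|v\cdot\partial_\theta A(\theta)\|\le\frac{|v|\,|A|_s}{s-|\Im\theta|}.
\end{equation}
A \emph{normal form} is a constant operator $M=\diag(\mu_j)_{j\ge1}$ with $(\mu_j)$ real and bounded.

\smallskip\noindent\textbf{The derivation.}
Given $\omega$, we define $\cL A=\cL_\omega A=-\mi\omega\cdot\partial_\theta A+[H,A]$ entry by entry:
\[
\widehat{\cL A}{}_i^j(k)=(k\cdot\omega+\nu_i-\nu_j)\widehat A_i^j(k).
\]
The domain of $\cL$ in $\cA_s$ consists of those $A$ for which these numbers are the entries of an element of $\cA_s$. The next lemma is proved in Appendix \ref{ProofAppendix}.

\begin{Lemma}\label{Algebra}
(i). The operator $\cL$ is closed. Its domain is stable under products and adjoints, with $\cL(AB)=(\cL A)B+A\,\cL B$ and $\cL(A^*)=-(\cL A)^*$.

\noindent(ii). Let $B$ be in the domain, let $M$ be a normal form, and put $G=\cL B+[M,B]$. Then $\me^B$ is in the domain and
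\[
\cL\me^B+[M,\me^B]=\me^B\int_0^1\me^{-tB}G\me^{tB}\,\md t.
\]
(iii). If $X\in\cB(L^2)$ and $|Y_i^j|\le|X_i^j|/(1+|i-j|)$ for all $i,j$, then $\|Y\|\le2\|X\|$.

\noindent(iv). If $q\ge0$, $X,Y\in\cB(\cH^q)$ and $(\nu_i-\nu_j)X_i^j=Y_i^j$ for all $i,j$, then
\[
\|X\|_{\cB(\cH^{q+2})}\le\|X\|_{\cB(\cH^q)}+\|Y\|_{\cB(\cH^q)}.
\]
\end{Lemma}

\subsection{Hypothesis on the perturbation}
The ladder operators $T=x+\partial_x$ and $T^\dagger=x-\partial_x$ are adjoint to each other on $\cH^1$. They satisfy
\begin{equation}\label{Ladder}
\begin{gathered}
T^\dagger h_j=\sqrt{2j}\,h_{j+1},\qquad Th_{j+1}=\sqrt{2j}\,h_j,\qquad Th_1=0,\\
\|T^\dagger f\|^2=\|f\|_1^2+\|f\|^2,\qquad\|Tf\|^2=\|f\|_1^2-\|f\|^2.
\end{gathered}
\end{equation}
For a self-adjoint $W\in\cA_s$ and real $\theta$, the commutator $[W(\theta),T^\dagger]$ makes sense as the form
\[
\Gamma_\theta(f,g)=\langle T^\dagger f,W(\theta)g\rangle-\langle W(\theta)f,Tg\rangle,\qquad f,g\in\cH^1.
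\]
\begin{Hypothesis}
There are $c>0$ and $\delta\in[0,1)$ such that
\[
|\Gamma_\theta(f,g)|\le c\,(\|f\|_1+\|g\|_1)^\delta
\]
for all $\theta\in\T^n$ and all $f,g\in\cH^1$ with $\|f\|=\|g\|=1$.
\end{Hypothesis}
With $\delta=1$ the inequality would hold for every $W$. We put $\beta=(1-\delta)/2>0$.

\subsection{The reducibility theorem}
\begin{Theorem}\label{Reducibility}
Let $0<\rho<s_0$, and let $W\in\cA_{s_0}$ be self-adjoint and satisfy Hypothesis H. For all sufficiently small $\epsilon\ge0$ there is a Borel set $\cD_\epsilon\subset\cD_0$ with $\meas(\cD_0\setminus\cD_\epsilon)\le C\epsilon^{1/4}$ such that the following holds. For each $\omega\in\cD_\epsilon$ there are a normal form $M$ and a unitary $\Psi\in\cA_\rho$ in the domain of $\cL_\omega$ with
\begin{equation}\label{Conjugacy}
\cL_\omega\Psi+\epsilon W\Psi=\Psi M,\qquad\|M\|\le C\epsilon,\qquad|\Psi-\id|_\rho\le C\epsilon^{2/3}.
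\end{equation}
\end{Theorem}

\section{Application to the quantum harmonic oscillator on $\R$}
We shall use two standard facts. The scale $\cH^p$ has the interpolation property
\[
\|X\|_{\cB(\cH^{tq})}\le\|X\|^{1-t}\|X\|_{\cB(\cH^q)}^t,\qquad 0\le t\le1.
\]
Also, a bounded map into $\cB(\cH^p)$ whose matrix entries are holomorphic is holomorphic in norm.

\subsection{Verification of the hypothesis}
\begin{Lemma}\label{Verification}
Let $V$ be as in Theorem \ref{MainTheorem}, and let $W(\theta)$ be multiplication by $V(\cdot,\theta)$. Then $W$ is a self-adjoint element of $\cA_s$ for every $s<\sigma$, and Hypothesis H holds with $\delta=0$. Moreover, for each $q\in[0,1)$,
\begin{equation}\label{Multiplier}
\sup_{\theta\in\T^n_{\sigma/2}}\|W(\theta)\|_{\cB(\cH^q)}<\infty.
\end{equation}
\end{Lemma}
\begin{proof}
The derivative $\partial_xV$ is bounded on $\R\times\T^n$, by continuity for $|x|\le1$ and by \eqref{Assumption} for $|x|\ge1$. For real $\theta$, an integration by parts gives
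\begin{equation}\label{Parts}
\Gamma_\theta(f,g)=-\int_\R V\,(f\bar g)'\,\md x=\int_\R\partial_xV\,f\bar g\,\md x.
\end{equation}
So Hypothesis H holds with $\delta=0$.

Let $V_k(x)$ be the Fourier coefficients of $V(x,\cdot)$. Shifting the contour of integration and using \eqref{Assumption}, we find
\[
|V_k(x)|\le C\me^{-\sigma|k|},\qquad|V_k'(x)|\le C\min\{1,\me^{-\sigma|k|}/|x|\}.
\]
The first bound shows that $W\in\cA_s$. The second gives $\|V_k'\|_{L^2}\le C\me^{-\sigma|k|/2}$. Since $\|f\|_1^2=\|f'\|^2+\|xf\|^2$ and $\|f\|_{L^\infty}\le\|f\|_1$, multiplication by $V_k$ has norm at most $C\me^{-\sigma|k|/2}$ on $\cH^1$. By interpolation its norm on $\cH^q$ is at most $C\me^{-(1-q/2)\sigma|k|}$. As $1-q/2>1/2$, summing the Fourier series proves \eqref{Multiplier}.
\end{proof}

\subsection{Proof of Theorem \ref{MainTheorem}}\label{MainProof}
Apply Theorem \ref{Reducibility} with $s_0=7\sigma/8$ and $\rho=3\sigma/4$, and put $H^\infty=H+M$. This gives the first two estimates in (iii).

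Next we bound $X_\pm=\Psi^{\pm1}-\id$. Since $\Psi^{-1}=\Psi^*$, equation \eqref{Conjugacy} and its adjoint say that, entry by entry, $[H,X_\pm]=Y_\pm$ with
\[
Y_+=\mi\omega\cdot\partial_\theta X_++\Psi M-\epsilon W\Psi,\qquad
Y_-=\mi\omega\cdot\partial_\theta X_--M\Psi^{-1}+\epsilon\Psi^{-1}W.
\]
On $\T^n_{5\sigma/8}$, the operators $X_\pm$ and $Y_\pm$ are $O(\epsilon^{2/3})$ in $\cB(L^2)$, by \eqref{Cauchy} and \eqref{Conjugacy}. By Lemma \ref{Algebra}(iv) and interpolation, $X_\pm$ is $O(\epsilon^{2/3})$ in $\cB(\cH^p)$ on this strip for all $p\in[0,2]$.

Now let $p=q+2$ with $0<q<1$. By what we have just proved and Cauchy's estimate, $\omega\cdot\partial_\theta X_\pm$ is $O(\epsilon^{2/3})$ in $\cB(\cH^q)$ on $\T^n_{\sigma/2}$. The other terms of $Y_\pm$ are $O(\epsilon)$ there, by \eqref{Multiplier} and because $M$ is diagonal. Lemma \ref{Algebra}(iv) now shows that $X_\pm$ is $O(\epsilon^{2/3})$ in $\cB(\cH^p)$ on $\T^n_{\sigma/2}$. This proves (i) and (iii).

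For real $\theta$ the operators $\Psi^{\pm1}(\theta)$ are adjoint to each other and smooth in $\cB(\cH^2)$. Hence they are also smooth in $\cB(\cH^{-2})$. Equation \eqref{Conjugacy} becomes the identity
\[
(H+\epsilon W)\Psi-\mi\omega\cdot\partial_\theta\Psi=\Psi H^\infty
\]
between bounded operators from $L^2$ to $\cH^{-2}$. Thus $\zeta\mapsto\psi=\Psi(\omega t)\zeta$ is a bijection of $\mathcal C^0(\R,\cH^p)\cap\mathcal C^1(\R,\cH^{-2})$, and
\[
\mi\partial_t\psi-(H+\epsilon W(\omega t))\psi=\Psi(\omega t)(\mi\partial_t\zeta-H^\infty\zeta).
\]
This proves (ii).\qed

\smallskip
Corollary \ref{Solutions} follows from the formula $\psi(t)=\Psi(\omega t)\me^{-\mi tH^\infty}\Psi^{-1}(0)\psi(0)$. Indeed, truncating the Hermite series of $\Psi^{-1}(0)\psi(0)$ shows that $\psi$ is a uniform limit of quasi-periodic functions. For Corollary \ref{PurePoint}, the functions $\me^{\mi k\cdot\theta}\Psi(\theta)h_j$ form an orthonormal basis, and they are eigenfunctions of $K_\omega$ with eigenvalues $k\cdot\omega+\lambda_j^\infty$.

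\subsection{Other potentials}\label{Other}
We prove Remark \ref{Extensions}. In both cases $W\in\cA_s$ for $s<\sigma$, as before.

In case (a), formula \eqref{Parts} and H\"older's inequality give, for $\|f\|=\|g\|=1$,
\[
|\Gamma_\theta(f,g)|\le C\|(1+|x|)^\delta f\|\le C\|(1+|x|)f\|^\delta\le C\|f\|_1^\delta.
\]
So Hypothesis H holds. Also $\|\partial_xV\,f\|\le C\|f\|_1$ on the strip, so \eqref{Multiplier} holds for all $q\in[0,1]$. Subsection \ref{MainProof} then applies for $p\in[0,3]$.

In case (b), put $r=(\|f\|_1+\|g\|_1)^{-1}$ and $U(x,\theta)=r^{-1}\int_x^{x+r}V(y,\theta)\,\md y$. Then $|\partial_xU|\le Cr^{a-1}$ and $|V-U|\le Cr^a$ for real $\theta$. Using \eqref{Parts} for $U$ and \eqref{Ladder} for $V-U$, we get $|\Gamma_\theta(f,g)|\le Cr^{a-1}$. This is Hypothesis H with $\delta=1-a$. For $p\le2$, Subsection \ref{MainProof} does not use \eqref{Multiplier}.

\section{Proof of the reducibility theorem}
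\subsection{General strategy}
An \emph{approximate reduction} in $\cA_s$ at the frequency $\omega$ is a triple $(\Phi,M,P)$ such that $\Phi\in\cA_s$ is unitary and in the domain of $\cL_\omega$, $M=\diag(\mu_j)$ is a normal form, $P\in\cA_s$ is self-adjoint, and
\begin{equation}\label{Approximate}
\cL_\omega\Phi+\epsilon W\Phi=\Phi(M+P).
\end{equation}
We write $\lambda_j=\nu_j+\mu_j$. The triple is \emph{$(\kappa,K)$-nonresonant} if
\begin{equation}\label{Melnikov}
|k\cdot\omega+\lambda_i-\lambda_j|\ge\kappa(1+|i-j|)\qquad\text{whenever }|k|\le K\text{ and }(k,i-j)\ne(0,0).
\end{equation}
We start from $(\id,0,\epsilon W)$. Proposition \ref{Step} improves a nonresonant triple. Proposition \ref{Measure} shows that small triples are nonresonant for most $\omega$, no matter how they were obtained. We alternate between the two.

\subsection{Homological equation}
\begin{Proposition}\label{Step}
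Let $(\Phi,M,P)$ be a $(\kappa,K)$-nonresonant approximate reduction in $\cA_s$ with $2|P|_s\le\kappa$, and let $0<s'<s$. Then there is an approximate reduction $(\Phi\me^B,M_+,P_+)$ at the same frequency with
\[
|B|_s\le\frac{2|P|_s}\kappa,\qquad\|M_+-M\|\le|P|_s,\qquad
|P_+|_{s'}\le\me^{-K(s-s')}|P|_s+\frac{C|P|_s^2}\kappa .
\]
\end{Proposition}
\begin{proof}
Put
\[
\widetilde M=\diag\big(\widehat P_j^j(0)\big),\qquad R=\sum_{|k|>K}\widehat P(k)\me^{\mi k\cdot\theta},\qquad G=\widetilde M-P+R.
\]
These elements are self-adjoint, and
\[
\|\widetilde M\|\le|P|_s,\qquad|G|_s\le2|P|_s,\qquad|R|_{s'}\le\me^{-K(s-s')}|P|_s.
\]
For the indices occurring in \eqref{Melnikov} define
\[
\widehat B_i^j(k)=-\frac{\widehat P_i^j(k)}{k\cdot\omega+\lambda_i-\lambda_j},
\]
and let all other entries of $B$ be zero. Lemma \ref{Algebra}(iii) gives $\|\widehat B(k)\|\le2\kappa^{-1}\|\widehat P(k)\|$, so $|B|_s\le2\kappa^{-1}|P|_s\le1$. The divisor changes sign under $(k,i,j)\mapsto(-k,j,i)$, so $B^*=-B$ and $\me^B$ is unitary. Comparing entries, we see that $B$ is in the domain of $\cL$ and solves the homological equation $\cL B+[M,B]=G$.

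By \eqref{Approximate} and Lemma \ref{Algebra}(i),(ii),
\begin{align*}
\cL(\Phi\me^B)+\epsilon W\Phi\me^B&=\Phi\big((M+P)\me^B+\cL\me^B\big)\\
&=\Phi\me^B\Big(M+\me^{-B}P\me^B+\int_0^1\me^{-tB}G\me^{tB}\,\md t\Big).
\end{align*}
The last bracket equals $M_++P_+$, where $M_+=M+\widetilde M$ and
\[
P_+=R+(\me^{-B}P\me^B-P)+\int_0^1(\me^{-tB}G\me^{tB}-G)\,\md t.
\]
This element is self-adjoint. Its bound follows from $|\me^{-tB}X\me^{tB}-X|_s\le C|B|_s|X|_s$, which holds for $0\le t\le1$ and $|B|_s\le1$.
\end{proof}

\subsection{Comparison of eigenvalues and the measure estimate}
Fix $\eta>0$ with $\eta\le1/10$, $\eta\le\rho/8$ and $(3+2\pi\sqrt n/\rho)\eta\le1$. An approximate reduction in $\cA_\rho$ at $\omega\in\cD_0$ is called \emph{small} if
\[
|\Phi-\id|_\rho,\quad\|M\|,\quad|P|_\rho,\quad\epsilon|W|_\rho\ \le\ \eta.
\]

\begin{Lemma}\label{Comparison}
Let $(\Phi,M,P)$ and $(\Phi',M',P')$ be small approximate reductions at $\omega$ and $\omega'$. Then for all $j\ge1$,
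\begin{align}
|\mu_j-\mu_j'|&\le\tfrac14|\omega-\omega'|+2(|P|_\rho+|P'|_\rho),\label{Lipschitz}\\
|\mu_{j+1}-\mu_j|&\le4c\,\epsilon j^{-\beta}+4|P|_\rho.\label{Gap}
\end{align}
\end{Lemma}
\begin{proof}
For real $\theta$ put $\phi_j(\theta)=\Phi(\theta)h_j$ and $r_j(\theta)=\Phi(\theta)P(\theta)h_j$. By unitarity and \eqref{Cauchy}, at every $\theta$ we have
\[
\|\phi_j\|=1,\qquad\|\phi_j-h_j\|\le\eta,\qquad\|v\cdot\partial_\theta\phi_j\|\le|v|\eta/\rho,\qquad\|r_j\|\le|P|_\rho.
\]
The $j$-th column of \eqref{Approximate} reads
\begin{equation}\label{Eigen}
K_\omega\phi_j=\lambda_j\phi_j+r_j,\qquad K_\omega=-\mi\omega\cdot\partial_\theta+H+\epsilon W.
\end{equation}
Every term here other than $H\phi_j$ is continuous with values in $L^2$. Hence so is $H\phi_j$, and the choice of $\eta$ gives
\begin{equation}\label{Energy}
\|\phi_j\|_1^2\le\|H\phi_j\|\le\nu_j+1=2j.
\end{equation}
Let $(f,g)$ denote the mean of $\langle f(\theta),g(\theta)\rangle$ over $\T^n$. For this scalar product $K_\omega$ is symmetric.

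\smallskip
(a). \emph{Two frequencies.} Let $\phi_j'$ and $r_j'$ belong to the second triple. We compute $(K_\omega\phi_j,\phi_j')-(\phi_j,K_{\omega'}\phi_j')$ once by \eqref{Eigen} and once by symmetry, and obtain
\[
(\mu_j-\mu_j')(\phi_j,\phi_j')=\big(-\mi(\omega-\omega')\cdot\partial_\theta\phi_j,\phi_j'\big)-(r_j,\phi_j')+(\phi_j,r_j').
\]
Since $|(\phi_j,\phi_j')|\ge1-2\eta\ge1/2$ and $\eta/\rho\le1/8$, this proves \eqref{Lipschitz}.

\smallskip
(b). \emph{Two consecutive indices.} Put $f=\phi_j$ and $g=\phi_{j+1}$. We have
\[
(T^\dagger f,K_\omega g)-(K_\omega f,Tg)=2(T^\dagger f,g)+\epsilon\overline\Gamma,
\]
where $\overline\Gamma$ is the mean of $\Gamma_\theta(f(\theta),g(\theta))$. Indeed, the contribution of $W$ is $\epsilon\overline\Gamma$ by definition. The rest follows by expanding in the basis $\me^{\mi k\cdot\theta}h_l$ and using \eqref{Ladder} and $\nu_{l+1}-\nu_l=2$. Inserting \eqref{Eigen}, we get
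\begin{equation}\label{Pairing}
(\mu_{j+1}-\mu_j)(T^\dagger f,g)=\epsilon\overline\Gamma-(T^\dagger f,r_{j+1})+(r_j,Tg).
\end{equation}
By \eqref{Ladder} and \eqref{Energy}, the norms $\|T^\dagger f\|$, $\|Tg\|$, $\|f\|_1$ and $\|g\|_1$ are at most $2\sqrt j$ at every $\theta$. By Hypothesis H, the right side of \eqref{Pairing} is therefore at most $4c\,\epsilon j^{\delta/2}+4\sqrt j\,|P|_\rho$ in modulus. On the left side,
\[
(T^\dagger f,g)=\sqrt{2j}\,(f,h_j)+(T^\dagger f,g-h_{j+1}),
\]
so $|(T^\dagger f,g)|\ge\sqrt{2j}\,(1-\eta)-2\eta\sqrt j\ge\sqrt j$. This proves \eqref{Gap}.
\end{proof}

\begin{Proposition}\label{Measure}
Let $0<\kappa\le1/2$ and $K,J\ge1$. Suppose that at each $\omega$ in a set $\cD\subset\cD_0$ we are given a small approximate reduction with $|P|_\rho\le\kappa$. Then these reductions are $(\kappa,K)$-nonresonant outside a closed set $F$ with
\[
\meas(F)\le CK^{n+2}(J\kappa+\epsilon J^{-\beta}).
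\]
\end{Proposition}
\begin{proof}
By symmetry it suffices to treat $i=j+l$ with $l\ge0$. If $l\ge1+|k\cdot\omega|$, then
\[
|k\cdot\omega+\lambda_{j+l}-\lambda_j|\ge2l-|k\cdot\omega|-2\eta\ge l+\tfrac12\ge\kappa(1+l).
\]
So only the pairs $(k,l)$ with $0<|k|\le K$ and $0\le l\le CK$ matter, and there are at most $CK^{n+1}$ of them. Fix such a pair, and let
\[
F_j=\{\omega\in\cD:|k\cdot\omega+2l+\mu_{j+l}(\omega)-\mu_j(\omega)|<\kappa(1+l)\}.
\]

(a). \emph{The case $j>J$.} By \eqref{Gap} we have $|\mu_{j+l}-\mu_j|\le CK(\epsilon J^{-\beta}+\kappa)$. Hence all these sets $F_j$ lie in the single closed slab
\[
\{\omega\in\overline{\cD_0}:|k\cdot\omega+2l|\le CK(\kappa+\epsilon J^{-\beta})\},
\]
whose measure is at most $CK(\kappa+\epsilon J^{-\beta})$.

(b). \emph{The case $j\le J$.} By \eqref{Lipschitz}, any $\omega,\omega'\in F_j$ satisfy
\[
|k\cdot(\omega-\omega')|\le\tfrac12|\omega-\omega'|+CK\kappa.
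\]
This inequality persists on the closure $\overline{F_j}$. Since $|k|\ge1$, every line parallel to $k$ meets $\overline{F_j}$ in a set of diameter at most $2CK\kappa$. Fubini's theorem gives $\meas(\overline{F_j})\le CK\kappa$.

Let $F$ be the union, over all the pairs $(k,l)$, of the slab and of the sets $\overline{F_j}$ with $j\le J$.
\end{proof}

\subsection{The KAM iteration}
The case $\epsilon=0$ is trivial, so let $\epsilon>0$ be small. We choose $\epsilon_0=(1+|W|_{s_0})\epsilon$ and
\[
\epsilon_{m+1}=\epsilon_m^{3/2},\qquad\kappa_m=\epsilon_m^{1/3},\qquad s_m=\rho+\frac{s_0-\rho}{2^m},\qquad K_m=\frac{\ln\epsilon_m^{-1}}{s_m-s_{m+1}}.
\]
Then $\sum_m\epsilon_m^a\le C_a\epsilon^a$ for each $a>0$. Since $\ln\epsilon_m^{-1}\ge(3/2)^m$, we also have $1\le K_m\le C(\ln\epsilon_m^{-1})^3$.

\begin{Lemma}\label{Iteration}
If $\epsilon$ is small enough, there are Borel sets $\cD_0\supset\cD_1\supset\cdots$ with
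\begin{equation}\label{MeasureStep}
\meas(\cD_m\setminus\cD_{m+1})\le C\big(\epsilon_m^{1/4}+\epsilon\,\epsilon_m^{\beta/16}\big),
\end{equation}
and for each $\omega\in\cD_m$ there is an approximate reduction $(\Phi_m,M_m,P_m)$ in $\cA_{s_m}$ with $|P_m|_{s_m}\le\epsilon_m$. Moreover $\Phi_0=\id$, $M_0=0$, and on $\cD_{m+1}$
\begin{equation}\label{Increments}
\Phi_{m+1}=\Phi_m\me^{B_m},\qquad|B_m|_\rho\le2\epsilon_m^{2/3},\qquad\|M_{m+1}-M_m\|\le\epsilon_m.
\end{equation}
\end{Lemma}
\begin{proof}
Put $P_0=\epsilon W$, and suppose that the construction has reached step $m$. By \eqref{Increments},
\begin{equation}\label{Sizes}
|\Phi_m-\id|_\rho\le\exp\Big(2\sum_{l<m}\epsilon_l^{2/3}\Big)-1\le C\epsilon^{2/3},\qquad\|M_m\|\le C\epsilon.
\end{equation}
So the triples are small. Apply Proposition \ref{Measure} with $\kappa_m$, $K_m$ and $J=\epsilon_m^{-1/15}$, and put $\cD_{m+1}=\cD_m\setminus F$. The measure of $F$ is at most $CK_m^{n+2}(\epsilon_m^{4/15}+\epsilon\,\epsilon_m^{\beta/15})$, which gives \eqref{MeasureStep}. For $\omega\in\cD_{m+1}$ apply Proposition \ref{Step} with $s=s_m$ and $s'=s_{m+1}$. It yields \eqref{Increments} and
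\[
|P_{m+1}|_{s_{m+1}}\le\epsilon_m^2+C\epsilon_m^{5/3}\le\epsilon_{m+1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Reducibility}}
Let $\cD_\epsilon=\bigcap_m\cD_m$. Summing \eqref{MeasureStep} gives $\meas(\cD_0\setminus\cD_\epsilon)\le C\epsilon^{1/4}$. Fix $\omega\in\cD_\epsilon$. By \eqref{Increments} and \eqref{Sizes}, $\Phi_m$ converges in $\cA_\rho$ to a unitary $\Psi$, and $M_m$ converges to a normal form $M$. The limits obey the bounds \eqref{Sizes}. Finally $P_m\to0$ in $\cA_\rho$ and $\cL_\omega$ is closed, so \eqref{Approximate} passes to the limit and gives \eqref{Conjugacy}.\qed

\appendix
\section{Proof of Lemma \ref{Algebra}}\label{ProofAppendix}
(i). Each entry $\widehat A_i^j(k)$ depends continuously on $A\in\cA_s$, so $\cL$ is closed. The rule for adjoints follows from $\widehat{A^*}{}_i^j(k)=\overline{\widehat A_j^i(-k)}$. The entries of a product are the absolutely convergent sums
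\[
\widehat{AB}{}_i^j(k)=\sum_{k',l}\widehat A_i^l(k')\widehat B_l^j(k-k').
\]
The Leibniz rule follows on multiplying by
\[
k\cdot\omega+\nu_i-\nu_j=(k'\cdot\omega+\nu_i-\nu_l)+\big((k-k')\cdot\omega+\nu_l-\nu_j\big).
\]

(ii). The operator $\cL'=\cL+[M,\cdot\,]$ is closed and obeys the Leibniz rule. Hence $\cL'(B^r)=\sum_{a+b=r-1}B^aGB^b$, and $\cL'$ may be applied termwise to the exponential series:
\[
\cL'\me^B=\sum_{a,b\ge0}\frac{B^aGB^b}{(a+b+1)!}=\int_0^1\me^{(1-t)B}G\me^{tB}\,\md t.
\]

(iii). We have $\sum_j|X_i^j|^2=\|X^*h_i\|^2\le\|X\|^2$ and $\sum_{l\in\Z}(1+|l|)^{-2}<4$. For $u\in\ell^2$, the Cauchy--Schwarz inequality gives
\[
\sum_i\Big|\sum_jY_i^ju_j\Big|^2\le\|X\|^2\sum_{i,j}\frac{|u_j|^2}{(1+|i-j|)^2}\le4\|X\|^2\sum_j|u_j|^2.
\]

(iv). If $f$ is a finite combination of Hermite functions, then $HXf=XHf+Yf$. Therefore
\[
\|Xf\|_{q+2}=\|XHf+Yf\|_q\le\big(\|X\|_{\cB(\cH^q)}+\|Y\|_{\cB(\cH^q)}\big)\|f\|_{q+2},
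\]
and such $f$ are dense in $\cH^{q+2}$.\qed

\end{document}
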